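\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}{Conjecture}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\x}{\mathbf{x}}

\begin{document}
\title[Fourier eigenfunctions and positive quasimodular forms]
{Fourier eigenfunctions with specified zeros in all dimensions and
positivity of quasimodular forms of depth two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
The linear programming method of Cohn and Elkies \cite{CE} bounds the density
of sphere packings in $\R^d$ by means of a function whose sign, and that of its
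Fourier transform, is prescribed. Viazovska \cite{V} for $d=8$, and Cohn,
Kumar, Miller, Radchenko, and Viazovska \cite{CKMRV} for $d=24$, found
functions for which this bound is attained. They are built from radial
eigenfunctions of the Fourier transform with double zeros at almost all
distances of a lattice. Cohn and Gon\c{c}alves \cite{CG} used an eigenfunction
of the same kind to solve the sign uncertainty problem in dimension $12$.

Feigenbaum, Grabner, and Hardin \cite[Theorems~3.2 and~4.4]{FGH} extended the
construction to all $d$ divisible by $4$. They obtained radial Schwartz
eigenfunctions with a simple zero at radius $\sqrt{2n}$ and double zeros at all
radii $\sqrt{2m}$, $m>n$, where
\begin{equation}\label{eq:n}
 n=\Bigl\lfloor\frac d{16}\Bigr\rfloor+1\ \text{ for the eigenvalue }1,\qquad
 n=\Bigl\lfloor\frac{d+4}{16}\Bigr\rfloor+1\ \text{ for }-1.
\end{equation}
For the eigenvalue $(-1)^{d/4}$ the function comes from a quasimodular form
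$f_w$ of weight $w$ and depth $2$. They showed that $\sqrt{2n}$ is its last
sign change if the following statement holds.

\begin{conjecture}[{\cite[Conjecture~1]{FGH}}]\label{c1}
For even $w\ge8$ the coefficient of $q^n$ in $f_w$ is positive for all
$n\ge\lfloor w/4\rfloor-1$.
\end{conjecture}

An older conjecture concerns the extremal quasimodular forms, which vanish to
the highest possible order at $i\infty$. We state its depth $2$ case and write
$X_w=q^{\lfloor w/4\rfloor}+\cdots$ for the extremal form of weight $w$ and
depth $2$.

\begin{conjecture}[Kaneko and Koike {\cite[Conjecture~2]{KK}}]\label{c2}
For even $w\ge4$, $w\ne6$, the coefficient of $q^n$ in $X_w$ is positive for
all $n\ge\lfloor w/4\rfloor$.
\end{conjecture}

For each fixed weight all but finitely many of these coefficients are known to
be positive \cite{FGH,G}. By combining explicit estimates with a finite
computation, Conjecture~\ref{c1} was verified for $w\le94$ in
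\cite[Remark~6.3]{FGH}, and Conjecture~\ref{c2} for $w\le200$ in \cite{G}. Lee
\cite{L1} proved the conjecture of Kaneko and Koike for depth $1$. Recently
\cite{L2} he proved the weaker property that the forms of \cite{FGH} and the
forms $X_w$ are positive on the imaginary axis. This settles the question of
the last sign change for $4\mid d$, but leaves both conjectures open. For
general $d$, Hartman, Maz\'a\v{c}, and Rastelli \cite{HMR} constructed
eigenfunctions whose zeros lie on particular progressions determined by $d$,
such as $\|\x\|^2=d/8+1+2m$.

The present paper has two results. Theorem~\ref{thm:eigen} extends the
theorems of \cite{FGH}, together with the statement on the last sign change, to
\emph{every} dimension and to \emph{every} progression $\|\x\|^2=\rho+2m$ with
real $\rho$ above an explicit threshold. For $\rho\in2\mathbb{N}$ the threshold
gives exactly \eqref{eq:n}. Theorem~\ref{thm:pos} proves
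Conjectures~\ref{c1} and~\ref{c2} for all weights. The weights covered by the
two verifications just quoted are taken from there; no further machine
computation is used.

Both results rest on one integral representation for the solutions of a third
order modular differential equation. Hypergeometric expressions for $X_w$ in
the variable $1728/j$ are due to Nakaya \cite{N} and were used in \cite{L2}. We
pass to a Hauptmodul for $\Gamma_0(2)$, which amounts to one of Bailey's cubic
transformations \cite{B}. In this variable the series is a generalised
Stieltjes transform (compare \cite{KP}), which can be estimated uniformly in
the weight.

The paper is organised as follows. Section~\ref{sec:laplace} adapts Viazovska's
contour argument to shifted progressions. Section~\ref{sec:ode} treats the
differential equation, and Section~\ref{sec:eigen} constructs the
eigenfunctions. In Section~\ref{sec:pos} the two conjectures are proved by the
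saddle point method. Section~\ref{sec:ex} contains examples, and
Appendix~\ref{sec:app} lists the classical formulas that we need.

\subsection*{Notation}
We write $Sz=-1/z$, $Tz=z+1$, $q=e^{2\pi iz}$, and, for functions on the upper
half-plane $\HH$,
\[
 f'=q\frac{df}{dq},\qquad \partial_kf=f'-\frac k{12}E_2f,\qquad
 (S_kf)(z)=(z/i)^{-k}f(Sz).
\]
Here $k$ is real and the principal branch is used. Then $S_k$ is an involution
and $\partial_kS_k=-S_{k+2}\partial_k$. For other functions a prime is the
ordinary derivative. The Fourier transform is normalised so that it maps
$e^{\pi iz\|\x\|^2}$ to $(z/i)^{-d/2}e^{\pi iSz\|\x\|^2}$. The functions
$D,B,H,t,\Theta,u,\chi$, the numbers $e_j,d_j$, and the domain $\Omega$ are
defined in Appendix~\ref{sec:app}.

\section{Laplace transforms and Fourier eigenfunctions}\label{sec:laplace}
The next proposition is the argument of \cite{V} and \cite[Section~2]{FGH} with
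phase factors inserted.

\begin{proposition}\label{prop:laplace}
Let $\rho>0$ and $\varepsilon\in\{-1,1\}$ be such that
$\alpha=\rho-\frac d8-\frac{1-\varepsilon}4>0$. Let $\varphi$ be holomorphic on
$\HH$ and $\psi=S_{2-d/2}\varphi$. Suppose that
\begin{gather}
 \varphi(Tz)=e^{2\pi i\alpha}\varphi(z),\label{eq:fe1}\\
 e^{\pi i\rho}\psi(Tz)-2\psi(z)+e^{-\pi i\rho}\psi(T^{-1}z)
 =-2\varepsilon\varphi(z),\label{eq:fe2}
\end{gather}
and that $\varphi=\OO(q^\alpha)$ and $\psi=\OO(z^2q^{-\rho/2})$ as
$\Im z\to\infty$ in vertical strips. Then
\begin{equation}\label{eq:U}
 U(s)=4\sin^2\Bigl(\frac\pi2(s-\rho)\Bigr)\int_0^\infty\psi(iy)e^{-\pi sy}\,dy
 \qquad(s>\rho)
\end{equation}
continues holomorphically to $\Re s>-2\alpha$, and $F(\x)=U(\|\x\|^2)$ is a
Schwartz function on $\R^d$ with $\widehat F=\varepsilon F$.
\end{proposition}
\begin{proof}
The function $\psi$ is $\OO(e^{-c/|z|})$, with some $c>0$, as $z\to0$
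non-tangentially. We expand the sine, move the two shifted paths onto the unit
circle and the imaginary axis, and apply \eqref{eq:fe2}. This gives
$U=i(I_1+I_2+I_3+I_4)$ with
\begin{align*}
 I_1&=e^{-\pi i\rho}\int_1^i\psi(T^{-1}z)e^{\pi isz}dz,&
 I_2&=e^{\pi i\rho}\int_{-1}^i\psi(Tz)e^{\pi isz}dz,\\
 I_3&=-2\int_0^i\psi(z)e^{\pi isz}dz,&
 I_4&=-2\varepsilon\int_i^{i\infty}\varphi(z)e^{\pi isz}dz.
\end{align*}
These integrals are holomorphic for $\Re s>-2\alpha$. For $s\ge0$ each of their
derivatives is $\OO(e^{-\pi s}+\int_0^1e^{-c/y-\pi sy}dy)$, so they define
Schwartz functions of $\x$.

By Fubini's theorem the Fourier transform maps
$\int_{\mathcal C}g(z)e^{\pi iz\|\x\|^2}dz$ to
$-\int_{S\mathcal C}(S_{2-d/2}g)(z)e^{\pi iz\|\x\|^2}dz$. Hence
$\widehat I_3=\varepsilon I_4$. From $ST^{-1}Sz=TSTz$ and \eqref{eq:fe1} we get
\[
 (z/i)^{d/2-2}\psi(T^{-1}Sz)=e^{\frac{\pi i}2(d/2-2)}e^{2\pi i\alpha}\psi(Tz)
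 =-\varepsilon e^{2\pi i\rho}\psi(Tz).
\]
The root of unity is found by evaluating the three automorphy factors at
$z=e^{2\pi i/3}$. Hence $\widehat I_1=\varepsilon I_2$. Since the Fourier
transform is an involution on radial functions, $\widehat F=\varepsilon F$.
\end{proof}

\section{Modular differential equations}\label{sec:ode}
Throughout, either $\kappa=\frac12$ and $\mu>\frac14$, or $\kappa=-\frac12$ and
$\mu\ge1$. We put $k=4\mu+4\kappa$ and consider
\begin{equation}\label{eq:ode}
 \partial_{k+4}\partial_{k+2}\partial_kf+C_4E_4\partial_kf+C_6E_6f=0,
\end{equation}
with the constants chosen so that the exponents at $i\infty$ are
$(r_1,r_2,r_3)=(0,\kappa+\frac12,\mu)$. This means
\[
 Q(\xi):=\xi\bigl(\xi-\tfrac16\bigr)\bigl(\xi-\tfrac13\bigr)+C_4\xi+C_6
 =\prod_{j=1}^3\bigl(\xi+\tfrac k{12}-r_j\bigr).
\]
All solutions are holomorphic on $\HH$. Let $G=q^\mu(1+\OO(q))$ be the power
series solution belonging to the exponent $\mu$.

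\subsection{An integral representation}
\begin{proposition}\label{prop:int}
On $\Omega$ we have
\begin{equation}\label{eq:G}
 G=D^\mu B^\kappa\,\Phi(t),\qquad \Phi(t)=\int_{(0,1]}(1+xt)^\kappa\,d\nu(x),
\end{equation}
with a real measure $\nu$ of total mass $1$. Write $\nu_j=\int x^j\,d\nu$.
\begin{enumerate}
\item Let $\kappa=\frac12$. If $\frac12<\mu<\frac32$, then $\nu$ is a point
mass at $1$ minus a positive measure; otherwise $\nu$ is positive. We have
$\nu_{1/2}>0$ and $0<\nu_1\le\frac3{\mu+1}$. For $\mu\ge\frac32$ also
$\nu_{-1/2}=\frac k8\nu_{1/2}$.
\item Let $\kappa=-\frac12$. Then $d\nu=x^{-1/2}\omega(x)\,dx$, where $\omega$
is positive, decreasing, and convex, with $\omega'(0)=-\frac k8\omega(0)$. We
have $\nu_1\le\frac1{\mu+1}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $f=B^{k/4}\phi(t)$ and $\xi=t\frac d{dt}-\frac k{12}$. By \eqref{eq:level2}
we have $\partial_kf=HB^{k/4}\xi\phi$ and
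$\partial_{k+2}\partial_kf=B^{k/4+1}\bigl((1+t)\xi^2+\frac{2t-1}6\xi\bigr)\phi$.
One more differentiation turns \eqref{eq:ode} into
$\bigl(Q(\xi)-8t\,Q(-\xi/2)\bigr)\phi=0$, that is,
\[
 \prod_j\Bigl(t\frac d{dt}-r_j\Bigr)\phi
 +t\prod_j\Bigl(t\frac d{dt}-\frac k4+2r_j\Bigr)\phi=0 .
\]
Hence $G=D^\mu B^\kappa\Phi(t)$ near $i\infty$, with
\[
 \Phi(t)=\sum_{j\ge0}\binom\kappa j\frac{(a)_j(b)_j}{(c)_j(c')_j}\,t^j,
\]
where $\{a,b\}=\{1+\kappa,2\mu-\kappa\}$, $c=\mu+1$, and
$c'=\mu+\frac12-\kappa$. Let $C=\Gamma(c)\Gamma(c')/(\Gamma(a)\Gamma(b))>0$ and
\[
 d\nu=C\sum_{i\ge0}\frac{(c-a)_i(c'-a)_i}{i!}\,
 \frac{x^{b-1}(1-x)^{i-\kappa-1/2}}{\Gamma(i+\frac12-\kappa)}\,dx .
\]
For $\kappa=\frac12$ the term $i=0$ is read as the unit mass at $1$. The beta
integral and Gauss's formula for ${}_2F_1(1)$ give
\[
 \nu_j=C\,\frac{\Gamma(j+a)\Gamma(j+b)}{\Gamma(j+c)\Gamma(j+c')}
 \qquad(j>-\min(a,b)).
\]
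This proves the statements on the moments, and \eqref{eq:G} near $i\infty$. As
$t$ omits $(-\infty,-1]$ on $\Omega$, the identity holds there by analytic
continuation.

For $\kappa=\frac12$ the signs of the terms of $\nu$ are seen by taking
$a=\frac32$ if $\mu\ge\frac32$, and $a=2\mu-\frac12$ otherwise. For
$\kappa=-\frac12$ we take $a=2\mu+\frac12$. Then
$\omega(x)=C\,{}_2F_1(\frac12-\mu,\frac12-\mu;1;1-x)$ has non-negative
coefficients in $1-x$, and Gauss's formula gives
$\omega'(0)/\omega(0)=-\frac12(\mu-\frac12)=-\frac k8$.
\end{proof}

To describe $G$ near the cusp $0$ we set, for $\Re\ell>0$,
\[
 \Psi(\ell)=4^\kappa256^\mu(\pi/\ell)^kG(i\pi/\ell),\qquad
 R(u)=\int(u+x)^\kappa\,d\nu(x).
\]
For $\Re\ell\ge2$ and $|\Im\ell|<\pi$ the point $i\pi/\ell$ lies in $\Omega$.
There \eqref{eq:G} and \eqref{eq:cusp0} give
\begin{equation}\label{eq:Psi}
 \Psi(\ell)=\Theta(p)^{2k}\,u(p)^\kappa\,\Phi(1/u(p)),\qquad p=e^{-\ell}.
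\end{equation}
If moreover $\Re\ell\ge6$, then $|u(p)|<1$, so that $u(p)\notin(-\infty,0]$ and
$\Psi(\ell)=\Theta(p)^{2k}R(u(p))$ with principal branches.

\subsection{The action of the modular group}
\begin{proposition}\label{prop:diff}
The function $\widetilde G=S_kG$ satisfies
\[
 \widetilde G(Tz)-2\widetilde G(z)+\widetilde G(T^{-1}z)=-2G(z).
\]
\end{proposition}
\begin{proof}
The operators $S_k$ and $T:f\mapsto f\circ T$ act on the three-dimensional
solution space $\mathcal V$ of \eqref{eq:ode}. The eigenvalues of $T$ are
$1,1,e^{2\pi i\mu}$, and $G$ is an eigenvector for the last one. Thus $T$ is
unipotent on $\mathcal V/\C G$, and $\mathcal N=T-2+T^{-1}$ maps $\mathcal V$
into $\C G$. Consequently
$\mathcal NS_kG=\operatorname{tr}(\mathcal NS_k)\,G$.

A solution is determined by its Taylor polynomial of degree $2$ at any point of
$\HH$. At $z=i$ the operator $S_k$ acts on these polynomials by a triangular
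matrix with diagonal $1,-1,1$, so its trace is $1$. At the fixed point of
$ST^{\pm1}$ the operator $T^{\pm1}S_k$ is triangular, and its diagonal is
proportional to the three cube roots of unity, so its trace is $0$. Hence
$\operatorname{tr}(\mathcal NS_k)=-2$.
\end{proof}

\section{Eigenfunctions for the eigenvalues $\pm1$}\label{sec:eigen}
The preceding propositions give the following extension of
\cite[Theorems~3.2 and~4.4]{FGH}.

\begin{theorem}\label{thm:eigen}
Let $d\ge1$, $\varepsilon\in\{-1,1\}$, and let $\rho$ be a real number with
\[
 \rho>\max\Bigl(\frac d8,\frac{d+2}{12}\Bigr)\ \text{ if }\varepsilon=1,\qquad
 \rho>\frac{d+4}8\ \text{ if }\varepsilon=-1 .
\]
Then there is a radial Schwartz function $F:\R^d\to\R$ with
$\widehat F=\varepsilon F$ that has a simple zero at radius $\sqrt\rho$, has
zeros of order exactly two at the radii $\sqrt{\rho+2m}$, $m=1,2,\dots$, and is
positive at all other radii larger than $\sqrt\rho$. In particular,
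$\sqrt\rho$ is its last sign change.
\end{theorem}
\begin{proof}
Take $\alpha$ from Proposition~\ref{prop:laplace}, $\kappa=\frac12$, and
$\mu=\alpha+\rho/2$. The hypothesis says that $\alpha>0$ and $\mu>\frac14$. Put
\[
 \varphi=\eta^{-12\rho}G\ \text{ if }\varepsilon=1,\qquad
 \varphi=\eta^{-12\rho}\partial_kG\ \text{ if }\varepsilon=-1 .
\]
We have $2-\frac d2=k-6\rho$ in the first case and $2-\frac d2=k+2-6\rho$ in
the second. Therefore $\eta^{12\rho}\psi$ equals $\widetilde G$, respectively
$S_{k+2}\partial_kG=-\partial_k\widetilde G$. Now \eqref{eq:fe1} is clear, and
\eqref{eq:fe2} follows from Proposition~\ref{prop:diff}. The growth conditions
hold because the exponents of \eqref{eq:ode} are non-negative. Thus
\eqref{eq:U} defines an eigenfunction.

For $t>0$ we have $\Phi'(t)=\frac12\int x(1+xt)^{-1/2}d\nu>0$. This is clear if
$\nu$ is positive. If $\frac12<\mu<\frac32$, the integrand increases with $x$,
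so Proposition~\ref{prop:int}(1) gives $\Phi'(t)\ge\frac12(1+t)^{-1/2}$. Hence
$\Phi(t)\ge1$, and both $G$ and
\[
 \partial_kG=HD^\mu B^{1/2}\Bigl(\frac{4\mu-1}6\,\Phi(t)+t\Phi'(t)\Bigr)
\]
are positive on the imaginary axis. So the integral in \eqref{eq:U} is positive
for $s>\rho$. This shows that $F$ is real and gives its sign and its zeros
beyond $\sqrt\rho$.

Finally, $\Psi(\ell)\to\nu_{1/2}>0$ for real $\ell\to\infty$. Also
$t\Phi'(t)/\Phi(t)\to\frac12$ for $t\to\infty$, and $y^{-2}H(i/y)\to\frac12$
for $y\to\infty$. In both cases it follows that
$\psi(iy)\sim Ce^{\pi\rho y}$ with some $C>0$. Then
$U(s)\sim\pi C(s-\rho)$ as $s\downarrow\rho$, so the zero at $\rho$ is simple.
\end{proof}

\section{Positivity of the coefficients}\label{sec:pos}
In this section $\mu$ is an integer and $G=\sum_{n\ge\mu}a_nq^n$.

\subsection{Reduction to the function $G$}
Let $w\in\{k+2,k+4\}$ and $\delta=\kappa+\frac12$. In the notation of
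\eqref{eq:quasi}, consider the non-zero quasimodular forms of weight $w$ and
depth at most $2$ with
\begin{equation}\label{eq:orders}
 f=\OO(q^\mu),\qquad g=\OO(q^\delta).
\end{equation}
For $\kappa=\frac12$ the form $f_w$ satisfies these conditions
\cite[Section~5.1]{FGH}, and for $\kappa=-\frac12$ the form $X_w$ does.

\begin{lemma}\label{lem:id}
Such a form is a multiple of $G$ if $w=k+2$, and of $\partial_kG$ if $w=k+4$.
\end{lemma}
\begin{proof}
The functions $f$, $2zf+g$, $z^2f+zg+h$ are linearly independent. Their
Wronskian is a modular form of weight $3w$ and of order at least
$\operatorname{ord}f+\delta$ at $i\infty$. Hence
$\operatorname{ord}f\le w/4-\delta<\mu+1$, so \eqref{eq:orders} determines $f$
up to a factor. For $4\mid w$, the forms $f_w$ and $X_w$ solve an equation
\eqref{eq:ode} with $k=w-2$ and exponents $0,1,\frac w4-1$, respectively
$0,0,\frac w4$; see the proof of \cite[Proposition~5.1]{FGH} and \cite{KK}.
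This settles $w=k+2$. Applying $\partial_k$ to $G$ and to $2zG+g$ shows that
$\partial_kG$, which has weight $k+4$ and depth at most $2$, again satisfies
\eqref{eq:orders}.
\end{proof}

From here up to Proposition~\ref{prop:large} we assume the bounds on $\mu$ and
$k$ in Table~\ref{tab}; in particular $\nu$ is a probability measure. We put
$L_0=\log(8k)$ and $L_1=L_0+3$. The constants of the table satisfy
\begin{equation}\label{eq:tab}
 L_1\le\lambda_0\sqrt k,\qquad \lambda_0s_1\le\pi,\qquad s_1\le\sqrt k/3 .
\end{equation}

\begin{table}[h]
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
$\kappa$&$\mu$&$k$&$\lambda_0$&$s_0$&$s_1$&$A$\\\hline
$1/2$&$\ge23$&$\ge94$&$1$&$1.9$&$\pi$&$1.2$\\\hline
$-1/2$&$\ge51$&$\ge202$&$0.74$&$2.3$&$4.2$&$3.2$\\\hline
\end{tabular}
\medskip
\caption{The constants used in the two cases}\label{tab}
\end{table}

\begin{lemma}\label{lem:Phi}
Let $t\in\C\setminus(-\infty,-1]$ and $t_0>0$. For $\kappa=\frac12$ we have
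\[
 |\Phi(t)|\le\Phi(|t|),\qquad
 \Bigl|\frac{\Phi(t)}{\Phi(t_0)}-1\Bigr|\le\frac{\nu_1|t-t_0|}{1+\nu_1t_0},
\]
and for $\kappa=-\frac12$ we have
\[
 |\Phi(t)|\le3\Phi(|t|),\qquad
 \Bigl|\frac{\Phi(t)}{\Phi(t_0)}-1\Bigr|\le2\nu_1\sqrt{1+\nu_1t_0}\,|t-t_0| .
\]
\end{lemma}
\begin{proof}
We use $|\sqrt{1+xt}-\sqrt{1+xt_0}|\le x|t-t_0|/\sqrt{1+xt_0}$.

For $\kappa=\frac12$ the first bound is trivial. The second follows from
\[
 \int\frac{xt_0\,d\nu}{\sqrt{1+xt_0}}=\Phi(t_0)-\int\frac{d\nu}{\sqrt{1+xt_0}}
 \le\Phi(t_0)\Bigl(1-\frac1{1+\nu_1t_0}\Bigr),
\]
where Jensen's inequality is applied twice.

For $\kappa=-\frac12$ the density of $\nu$ is decreasing. So $\nu$ is an
average of uniform distributions on intervals $[0,X]$, and the mean of $X$ is
$2\nu_1$. The first bound follows from $|1+xt|\ge|1-x|t||$ and
\[
 \int_0^Y|1-y|^{-1/2}dy\le3\int_0^Y(1+y)^{-1/2}dy .
\]
This inequality is immediate for $Y\le1$, and for $Y\ge1$ it reads
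$4+\sqrt{Y-1}\le3\sqrt{Y+1}$, an instance of the Cauchy--Schwarz inequality.
The mean of $(1+xt)^{-1/2}$ over $[0,X]$ is $2/(1+\sqrt{1+Xt})$, which differs
from its value at $t_0$ by at most $X|t-t_0|$. Together with
$\Phi(t_0)\ge(1+\nu_1t_0)^{-1/2}$ this gives the second bound.
\end{proof}

\subsection{Small indices}
\begin{proposition}\label{prop:small}
We have $a_n>0$ for $\mu\le n\le1.333\mu-0.38$.
\end{proposition}
\begin{proof}
Since $a_\mu=1$, let $m=n-\mu\ge1$. For $|q|<e^{-\pi}$ we have
$G=q^\mu e^{\mathcal L(q)}\Phi(t)$, where
\[
 \mathcal L(q)=8\mu\log\chi(q)+8\kappa\log\Theta(q)=\sum_{j\ge1}l_jq^j,\qquad
 l_j=8\mu d_j-16\kappa e_j .
\]
At $r=e^{-\pi}$ we have $8r\chi'/\chi=0.3332\ldots$ and
$16\sum je_jr^j=0.756\ldots$. So there is an $r<e^{-\pi}$ with
$r\mathcal L'(r)=m$. From $\chi'/\chi\ge1/(1+r)$ we get $m\ge7.27\mu r$. The
values of $d_j$ and $e_j$ then give
\[
 \sum_{j\ge2}j(j-1)|l_j|r^j\le8(\mu+1)r
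 \Bigl(\frac{25}{24}r+8r^2+\sum_{j\ge4}j^2(j-1)r^{j-1}\Bigr)\le0.08\,m .
\]
Let $q=re^{i\vartheta}$ and
$V=m(1-\cos\vartheta)=\frac m2|e^{i\vartheta}-1|^2$. Since
$|\zeta^j-1-j(\zeta-1)|\le\binom j2|\zeta-1|^2$ for $|\zeta|=1$, we obtain
\[
 |\mathcal L(q)-\mathcal L(r)-m(e^{i\vartheta}-1)|\le0.08\,V .
\]

Put $t_0=u(r)$. The series $t=u(q)$ has positive coefficients and $t'=Ht$. With
\eqref{eq:values} this gives
\[
 |t-t_0|\le2.09\,t_0|e^{i\vartheta}-1|,\qquad
 t_0\le8,\qquad t_0\le8e^\pi r\le25.5\,m/\mu .
\]
By Lemma~\ref{lem:Phi}, $|\Phi(t)/\Phi(t_0)-1|/|e^{i\vartheta}-1|$ is at most
$1.045\sqrt{\nu_1t_0}\le0.4\sqrt m$ for $\kappa=\frac12$, and at most
$4.5\,t_0/\mu\le0.2\sqrt m$ for $\kappa=-\frac12$. In both cases
$|\Phi(t)/\Phi(t_0)-1|\le0.4\sqrt{2V}$.

By Cauchy's formula $a_n$ is a positive multiple of
\[
 \int_{-\pi}^\pi e^{m(e^{i\vartheta}-1-i\vartheta)}
 \bigl(1+\epsilon(\vartheta)\bigr)\,d\vartheta,
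\]
where, using $V/2\le e^{0.2V}$,
\[
 |\epsilon|\le e^{0.08V}\bigl(0.08V+0.4\sqrt{2V}\bigr)
 \le0.48\sqrt{2V}e^{0.18V}.
\]
The main term is $2\pi e^{-m}m^m/m!\ge2\pi/(e\sqrt m)>2.3/\sqrt m$. With
$y=\sin^2(\vartheta/2)$ the error is at most
\[
 1.92\sqrt m\int_0^1\frac{e^{-1.64my}}{\sqrt{1-y}}\,dy
 \le\frac{1.92}{1.64\sqrt m}\Bigl(1+\frac{\log4}e\Bigr)<\frac{1.8}{\sqrt m}.
\]
Here we used $ce^{-cy}\le1/(ey)$ for $c>0$ and
$\int_0^1((1-y)^{-1/2}-1)\frac{dy}y=\log4$.
\end{proof}

\subsection{Estimates at the cusp $0$}
By \eqref{eq:quasi} we can write $\Psi(\ell)=\Psi(\ell,\ell)$, where
\[
 \Psi(\ell,\zeta)=h_0(\ell)+\zeta h_1(\ell)+\zeta^2h_2(\ell).
\]
The $h_j$ are power series in $e^{-2\ell}$, convergent for $\Re\ell>0$, and
$|h_2(\ell)|=4^\kappa256^\mu\pi^{-2}|G(i\ell/\pi)|$.

We fix $L\ge6.15$ and put $p_0=e^{-L}<0.002134$, $u_0=u(p_0)<0.15$, and
$R_L=R(u_0)$. For $2.72\le\Lambda\le L$ let $P=e^{-\Lambda}<0.066$. Define
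$A_\Lambda=3.17$ if $\kappa=-\frac12$. If $\kappa=\frac12$, define
$A_\Lambda=\sqrt{1+ku(P)/8}$ for $\Lambda<L$ and $A_L=1$.

\begin{lemma}\label{lem:cusp}
Let $\Re\ell=\Lambda$ and $\zeta=\Lambda+i\phi$ with $\phi\in\R$.
\begin{enumerate}
\item If $|\phi|\le\pi$, then
$|\Psi(\zeta)|\le A_\Lambda|\Theta(e^{-\zeta})|^{2k}R_L
\le A_\Lambda e^{4kP}R_L$.
\item $|\Psi(\ell,\zeta)|\le\bigl(A_\Lambda(1+\frac2\pi|\phi|)
+10^{-5}|\zeta|^2\Lambda^{-2}\bigr)e^{4kP}R_L$.
\item If $\Lambda\ge L_1$, then
\[
 |\Psi(\ell,\zeta)-b_0-b_1(\zeta-L_0)|\le
 \Bigl(0.039+0.009\frac{\sqrt k\,|\phi|}\Lambda
 +10^{-5}\frac{|\zeta|^2}{\Lambda^2}\Bigr)R_L
\]
with constants satisfying $|b_0|\le5.3R_L$ and
$0\le b_1L\le\frac14\sqrt k\,R_L$. For $\kappa=\frac12$ we have $b_1=0$.
\item $|\Psi(\ell,\zeta)|\le k\,|\zeta|^2\Lambda^{-2}e^{4kP}R_L$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Write $u=u(e^{-\zeta})$ and note that
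$|\Theta(e^{-\zeta})|\le\Theta(-P)\le e^{2P}$. By \eqref{eq:Psi},
Lemma~\ref{lem:Phi}, and continuity, it suffices to estimate $R(|u|)$.

For $\kappa=\frac12$ the function $R$ increases and $|u|\le u(P)$. Jensen's
inequality for the measure $x^{1/2}d\nu$ and Proposition~\ref{prop:int}(1) give
$R(u(P))\le R(0)\sqrt{1+ku(P)/8}$, as required.

For $\kappa=-\frac12$ we use $|u|\ge64P\prod_j(1-P^j)^{24}$. The right side is
log-concave in $\Lambda$. It exceeds $0.7$ at $\Lambda=2.72$, and equals
$\Theta(p_0)^{24}u_0\ge0.9u_0$ at $\Lambda=L$. Thus, for either $\kappa$,
\begin{equation}\label{eq:ulow}
 |u|\ge0.9\,u_0 .
\end{equation}
For $\kappa=-\frac12$ this gives $3R(|u|)\le3R_L/\sqrt{0.9}\le3.17R_L$.

(2) We first bound $h_2$. For $|q|=P^2$ we have $256|D|\le266P^2$,
$|B|^\kappa\le1.04$, $|t|\le0.31$, and $|\Phi(t)|\le1.21$. Hence
$|h_2|\le(266P^2)^\mu$. Moreover $266P^2\le0.42e^{15.5P}$,
$266P^2\le9\Lambda^{-2}$, and $15.5\mu\le4k$. We also have
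$R_L\ge\sqrt{8/k}$. For $\kappa=\frac12$ this follows from
$\nu_{1/2}\nu_{-1/2}\ge1$, and otherwise from $R_L\ge(1+u_0)^{-1/2}$.
Altogether
\begin{equation}\label{eq:h2}
 |h_2(\ell)|\le9\cdot0.42^{\mu-1}\Lambda^{-2}e^{4kP}
 \le10^{-6}\Lambda^{-2}e^{4kP}R_L .
\end{equation}
Choose $\ell_1\equiv\ell\pmod{\pi i}$ with $0\le\Im\ell_1\le\pi$, and put
$\ell_2=\ell_1-\pi i$. Then $\Psi(\ell,\ell_j)=\Psi(\ell_j)$ is bounded by (1).
The polynomial $\zeta\mapsto\Psi(\ell,\zeta)$ is the sum of its linear
interpolant at $\ell_1,\ell_2$ and of $h_2(\zeta-\ell_1)(\zeta-\ell_2)$. The
moduli of the two interpolation weights add up to at most $1+2|\phi|/\pi$, and
$|\zeta-\ell_1||\zeta-\ell_2|\le(\pi+|\phi|)^2\le3|\zeta|^2$.

(3) Write
$\Psi(\ell,\zeta)=g_0(\ell)+(\zeta-L_0)g_1(\ell)+(\zeta-L_0)^2h_2(\ell)$. On
the line $\Re\ell=L_0$ we have $e^{4kP}=e^{1/2}$ and $A_{L_0}\le3.17$. By (1)
and \eqref{eq:h2}, the linear function $g_0+(\zeta-L_0)g_1$ is bounded there by
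$5.3R_L$ at $\zeta=\ell_1,\ell_2$. As $L_0$ lies between these two points,
$|g_0|\le5.3R_L$ and $|g_1|\le\frac2\pi\,5.3R_L$ on that line.

The same bounds hold for all Taylor coefficients of $g_0$ and $g_1$ in the
variable $e^{-2(\ell-L_0)}$. Let $b_0,b_1$ be the constant terms and
$\tau=\Lambda-L_0\ge3$. The expression to be estimated is then at most
\[
 5.32\,e^{-2\tau}\Bigl(1+\frac2\pi(\tau+|\phi|)\Bigr)R_L+|\zeta|^2|h_2|.
\]
Since $\Lambda e^{-2\tau}\le L_1e^{-6}\le\sqrt k\,e^{-6}$, this gives the stated
inequality.

It remains to bound $b_1$, the limit of $\Psi(\ell)/\ell$ for real
$\ell\to\infty$. It is $0$ for $\kappa=\frac12$. For $\kappa=-\frac12$ we have
$R(u)\sim\omega(0)\log(1/u)$ as $u\downarrow0$, so $b_1=\omega(0)$. By
convexity $\omega(x)\ge b_1(1-kx/8)$, and therefore
\[
 R_L\ge b_1\int_0^{8/k}\frac{1-kx/8}{\sqrt{x(x+u_0)}}\,dx
 \ge b_1\Bigl(\log\frac{32}{ku_0}-1\Bigr)\ge b_1(L-L_0).
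\]
Finally $L/(L-L_0)\le L_1/3\le\sqrt k/4$ by \eqref{eq:tab}.

(4) For $\Lambda\ge L_1$ this follows from (3). For $\Lambda\le L_1\le\sqrt k$
it follows from (2). Indeed $u(P)\le22$ gives $A_\Lambda\le1.7\sqrt k$, and
$1+\frac2\pi|\phi|\le(1+\frac\Lambda\pi)|\zeta|^2\Lambda^{-2}
\le0.43\sqrt k\,|\zeta|^2\Lambda^{-2}$.
\end{proof}

\subsection{Large indices}
\begin{proposition}\label{prop:large}
We have $a_n>0$ for $n\ge1.312\mu+0.04$.
\end{proposition}
\begin{proof}
For $L\ge6.15$ put
\[
 \gamma=4L\sum_{j\ge1}je_jp_0^j,\qquad N=k-2+k\gamma,
\]
so that $4Lp_0\le\gamma\le0.053$. At $L=6.15$ we have
$LN/(2\pi^2)\le0.328k-0.62\le1.312\mu+0.04$. Hence we can choose $L\ge6.15$ with
$LN=2\pi^2n$.

Let $y_0=\pi/(2L)$. We compute $a_n=\int G(z)e^{-2\pi inz}dz$ along a path from
$-\frac12+iy_0$ to $\frac12+iy_0$. Its middle part is the circular arc
\[
 z=i\pi/\ell,\qquad \ell=L+i\phi,\qquad \phi=Lv,\qquad v=s/\sqrt k\in[-1,1],
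\]
with endpoints $\pm y_0+iy_0$. The rest of the path is horizontal. The arc
contributes $\mathcal M\int_{-\sqrt k}^{\sqrt k}J(s)\,ds$ to
$4^\kappa256^\mu a_n$, where
\[
 \mathcal M=\Bigl(\frac L\pi\Bigr)^k\frac{\pi e^N\Psi(L)}{L\sqrt k}>0,\qquad
 J=K\frac{\Psi(\ell)}{\Psi(L)},\qquad
 K=(1+iv)^{k-2}e^{N/(1+iv)-N}.
\]
We show that the horizontal parts contribute less than $0.02\mathcal M$ in
modulus, and that $\int\Re J\,ds\ge0.19$.

\emph{Step 1: the horizontal parts.} Let $\Im z=y_0$ and
$y_0\le|\Re z|\le\frac12$. Choose a matrix $M\in\mathrm{SL}(2,\mathbb Z)$ with
lower row $(c,c')$, $c\ge1$, that maps $z$ to the standard fundamental domain.
Put $\Lambda=\pi\Im Mz$. Since $|cz+c'|^2\ge2y_0^2$, we have
\[
 2.72\le\Lambda=\frac{\pi^2}{2L|cz+c'|^2}\le L .
\]
By \eqref{eq:general},
$4^\kappa256^\mu|G(z)|=c^2|cz+c'|^{-k}|\Psi(\pi Mz/i,\zeta)|$ with
$\Re\zeta=\Lambda$ and $c^2|\zeta|^2=2L\Lambda$. So Lemma~\ref{lem:cusp}(4)
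gives
\[
 4^\kappa256^\mu|G(z)|\le k\,(L/\pi)^k\,2^{k/2+1}(\Lambda/L)^{k/2-1}
 e^{4kP}R_L .
\]
The function $(\frac k2-3)\log(\Lambda/L)+4ke^{-\Lambda}$ has no interior
maximum on $[2.72,L]$ and is negative at $2.72$. It is therefore at most
$4kp_0$. Furthermore
\[
 \int\Bigl(\frac\Lambda L\Bigr)^2|dz|
 \le\frac{\pi^2}{L^2}\sum_{c\ge1}\sum_{c'\in\mathbb Z}
 \int_{-1/2}^{1/2}\frac{y_0^2\,dx}{|c(x+iy_0)+c'|^4}
 =\frac{\pi^2}L\sum_{c\ge1}c^{-3}<\frac{12}L .
\]
We have $|e^{-2\pi inz}|=e^{N/2}$, $\Psi(L)=\Theta(p_0)^{2k}R_L$, and
\begin{equation}\label{eq:theta}
 e^{4kp_0}\Theta(p_0)^{-2k}\le e^{8.02kp_0}\le e^{k\gamma/2}.
\end{equation}
Thus the contribution of the horizontal parts is at most
$\frac{24e}\pi k^{3/2}(2/e)^{k/2}\mathcal M<0.02\mathcal M$.

\emph{Step 2: the main factor on the arc.} With $p=e^{-\ell}$ write
$J=J_0\mathcal E$, where
\[
 J_0=K\exp\Bigl(4k\sum_je_jp_0^j(1-e^{-ij\phi})\Bigr),\qquad
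 \mathcal E=\frac{\Psi(\ell)}{\Theta(p)^{2k}R_L}.
\]
By the choice of $N$,
\[
 \arg J_0=(k-2)\Bigl(\arctan v-\frac v{1+v^2}\Bigr)+\frac{k\gamma v^3}{1+v^2}
 -4k\sum_je_jp_0^j(j\phi-\sin j\phi).
\]
For $v\ge0$ the first two terms add up to a number in $[0,0.72kv^3]$, and the
last lies in $[-0.34kv^3,0]$. Next,
\[
 \log|K|=-(k-2)\beta(v)-\frac{k\gamma v^2}{1+v^2},\qquad
 \beta(v)=\frac{v^2}{1+v^2}-\frac12\log(1+v^2)\le\frac{v^2}2 .
\]
Consequently
\begin{equation}\label{eq:J0}
 |\arg J_0|\le0.72|s|^3/\sqrt k,\qquad e^{-0.56s^2}\le|J_0|\le W,
\end{equation}
where $W=|K|\exp\bigl(kp_0\min(2.018\phi^2,8.02)\bigr)$.

For $|v|\le\frac13$ we have $\beta(v)\ge0.4258v^2$, because $\beta$ is concave
in $v^2$. Hence
\[
 \log W\le-\bigl(0.4167-(2.018L^2-3.6L)p_0\bigr)s^2\le-0.3s^2 .
\]
For $\frac13\le v\le1$ we have $\beta(v)\ge0.14v$, because $\beta(v)-0.14v$
first increases, then decreases, and is positive at both ends. Hence
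\[
 \log W\le-0.137kv+(8.02-0.4L)kp_0\le-0.1kv .
\]
In view of \eqref{eq:tab} this shows
\begin{equation}\label{eq:W}
 W\le\exp\bigl(-0.3|s|\min(|s|,s_1)\bigr).
\end{equation}

\emph{Step 3: the factor $\mathcal E$.} We claim that
\begin{gather}
 \Re J\ge0\quad(|s|\le s_0),\qquad \int_{-1}^1\Re J\,ds\ge1.19,\label{eq:a}\\
 |J|\le AW\quad(|s|\le s_1),\qquad
 |J|\le A(1+2|s|/s_1)W\quad(|s|\ge s_1).\label{eq:b}
\end{gather}

First let $L\le L_1$, so that $|\phi|\le\lambda_0|s|\le\pi|s|/s_1$. Then
\eqref{eq:b} follows from Lemma~\ref{lem:cusp}(1) if $|\phi|\le\pi$, and from
Lemma~\ref{lem:cusp}(2) and \eqref{eq:theta} if $|\phi|\ge\pi$.

For $|s|\le s_0$ we have $\mathcal E=R(u)/R(u_0)$ with $u=u(p)$. This is an
average, with respect to a probability measure in $x$, of the numbers
$((u+x)/(u_0+x))^\kappa$. The product formula for $u$ gives
$|\arg u|\le1.06|\phi|$ and $|u|\le u_0$. We also have \eqref{eq:ulow} and
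$|u+x|\ge(|u|+x)\cos(\frac12\arg u)$. So each of these numbers has argument at
most $0.53|\phi|$ in absolute value, and modulus at least
$\sqrt{0.9\cos(0.53\phi)}$.

In both rows of Table~\ref{tab} we have
$0.53\lambda_0s_0+0.72s_0^3/\sqrt k<1.52<\pi/2$, so $\Re J\ge0$ for
$|s|\le s_0$. For $|s|\le1$ we obtain
\[
 \Re J\ge0.948\,e^{-0.56s^2}\cos(0.53s)\cos(0.605s)\ge0.948(1-0.89s^2),
\]
and the integral of the right side over $[-1,1]$ exceeds $1.3$.

Now let $L\ge L_1$. Lemma~\ref{lem:cusp}(3) with $\Lambda=L$ gives
$|\Psi(\ell)-\Psi(L)|\le(0.08+0.26|s|)R_L$. For $\kappa=\frac12$ the constant
$0.26$ can be replaced by $0.009$. Since $4kp_0\le e^{-3}/2$, both
$|2k\log\Theta(p)|$ and $|2k\log\Theta(p_0)|$ are at most $0.025$. It follows
that
\[
 |\mathcal E-1|\le
 \begin{cases}0.14+0.01|s|&\text{for }\kappa=\frac12,\\
 0.14+0.27|s|&\text{for }\kappa=-\frac12.\end{cases}
\]
This implies \eqref{eq:b}. For \eqref{eq:a} we use
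$\Re J\ge|J_0|(\cos\arg J_0-|\mathcal E-1|)$. For $|s|\le s_0$ the bracket is at
least $\cos0.62-0.77>0$, and
\[
 \int_{-1}^1\Re J\,ds\ge\int_{-1}^1(1-0.56s^2)(0.857-0.27|s|)\,ds>1.19 .
\]

\emph{Step 4: conclusion.} By \eqref{eq:W} and \eqref{eq:b},
\[
 \int_{|s|\ge s_0}|J|\,ds\le A\Bigl(2\int_{s_0}^{s_1}e^{-0.3s^2}ds
 +2\int_{s_1}^\infty\Bigl(1+\frac{2s}{s_1}\Bigr)e^{-0.3s_1s}ds\Bigr).
\]
The right side is at most $1.2\,(0.42+0.41)<1$ for $\kappa=\frac12$, and at most
$3.2\,(0.25+0.03)<1$ for $\kappa=-\frac12$. Together with \eqref{eq:a} this
gives $\int\Re J\,ds\ge0.19$. By Step~1,
$4^\kappa256^\mu a_n\ge0.17\mathcal M>0$.
\end{proof}

We can now prove the second result.

\begin{theorem}\label{thm:pos}
Conjectures~\ref{c1} and~\ref{c2} are true. That is, all Fourier coefficients
of $f_w$ \textup{(}$w\ge8$ even\textup{)} and of $X_w$ \textup{(}$w\ge4$ even,
$w\ne6$\textup{)} are positive, from the leading one onwards.
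\end{theorem}
\begin{proof}
For $\mu\ge23$ we have $1.312\mu+0.04\le1.333\mu-0.38$. So
Propositions~\ref{prop:small} and~\ref{prop:large} show that $a_n>0$ for all
$n\ge\mu$ in the ranges of Table~\ref{tab}. By Lemma~\ref{lem:id} this covers
$f_w$ for $w\ge96$ and $X_w$ for $w\ge204$, when $4\mid w$. The constant factor
in $f_w$ is positive, since its coefficients are eventually positive
\cite[Proposition~6.1]{FGH}. The assertion for $f_w$ with $w\le94$ is
\cite[Remark~6.3]{FGH}, and that for $X_w$ with $w\le200$ is proved in
\cite{G}.

For the remaining weights $w\equiv2\pmod4$ we use an observation of Lee
\cite{L1}. The coefficient of $q^n$ in $\partial_kG$ is
\[
 \Bigl(n-\frac k{12}\Bigr)a_n+2k\sum_{j\ge1}\sigma_1(j)a_{n-j},
\]
which is positive for $n\ge\mu>k/12$. Lemma~\ref{lem:id} completes the proof.
\end{proof}

\begin{remark}
Kaneko and Koike stated their conjecture for all depths up to $4$. We have no
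analogue of Proposition~\ref{prop:int} for depths $3$ and $4$, and these cases
remain open. Nor do we prove that the thresholds in Theorem~\ref{thm:eigen} are
necessary.
\end{remark}

\section{Examples: small dimensions}\label{sec:ex}
For $\kappa=\frac12$ and $\mu=\frac32$ the measure $\nu$ is the unit mass at
$1$. Then $G=D^{3/2}H$ and $\partial_8G=\frac16D^{3/2}(5B+512D)$, and the
functions $\psi$ are explicit up to a positive factor.

\subsection*{Dimensions $d<24$, eigenvalue $1$}
Here $\rho=1+d/12$ and
\[
 \psi=\theta_{01}^{12}(\theta_{01}^4+2\theta_{10}^4)\,\eta^{-12-d}.
\]
The case $d=12$ is the function of \cite{CG}.

\subsection*{Dimensions $d<20$, eigenvalue $-1$}
Here $\rho=(d+16)/12$ and
\[
 \psi=\theta_{01}^{12}(5\theta_{10}^8+5\theta_{01}^4\theta_{10}^4
 +2\theta_{01}^8)\,\eta^{-16-d}.
\]
The case $d=8$ is the $-1$ eigenfunction of \cite{V}.

\appendix
\section{Some formulas for modular and quasimodular forms}\label{sec:app}
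For background we refer to \cite{Z} and the appendix of \cite{FGH}. With the
Jacobi theta functions and $\lambda=\theta_{10}^4/\theta_{00}^4$ we put
\[
 D=\frac{\theta_{10}^8}{256},\qquad B=\theta_{00}^4\theta_{01}^4,\qquad
 H=\frac{\theta_{00}^4+\theta_{01}^4}2,\qquad
 t=\frac{64D}B=\frac{\lambda^2}{4(1-\lambda)} .
\]
These are forms for $\Gamma_0(2)$ of weights $4,4,2,0$. They satisfy
\begin{equation}\label{eq:level2}
\begin{gathered}
 H^2=B(1+t),\qquad E_4=B(1+4t),\qquad E_6=HB(1-8t),\\
 t'=Ht,\qquad \partial_4B=-\tfrac13HB,\qquad \partial_2H=\tfrac16B(2t-1).
\end{gathered}
\end{equation}
Let $\Omega=\{z\in\HH:|z-j-\frac12|>\frac12\text{ for all }j\in\mathbb Z\}$. On
$\Omega$ the function $\lambda$ omits $[1,\infty)$, and hence $t$ omits
$(-\infty,-1]$.

We use the series
\begin{align*}
 \Theta(p)&=\sum_{j\in\mathbb Z}(-1)^jp^{j^2}
 =\prod_{j\ge1}\frac{1-p^j}{1+p^j}=\exp\Bigl(-2\sum_{j\ge1}e_jp^j\Bigr),\\
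 \chi(p)&=\sum_{j\ge0}p^{j(j+1)/2}
 =\prod_{j\ge1}\frac{1-p^{2j}}{1-p^{2j-1}}=\exp\sum_{j\ge1}d_jp^j,\\
 u(p)&=64p\prod_{j\ge1}(1+p^j)^{24}.
\end{align*}
The products give $e_1=e_2=d_1=1$, $d_2=-\frac12$, $e_3=d_3=\frac43$, and in
general $1\le e_j\le j$ and $|d_j|\le j$. We have $D=q\chi(q)^8$,
$B=\Theta(q)^8$, and $t=u(q)$. At the cusp $0$,
\begin{equation}\label{eq:cusp0}
 256D(i\pi/\ell)=(\ell/\pi)^4\,\Theta(e^{-\ell})^8,\qquad
 t(i\pi/\ell)=1/u(e^{-\ell}).
\end{equation}
The series $H=1+24(q+q^2+4q^3+\cdots)$ has positive coefficients, and
\begin{equation}\label{eq:values}
 t(i/2)=8,\qquad H(i/2)<2.09 .
\end{equation}

For a quasimodular form $f$ of weight $w$ and depth at most $2$ there are power
series $g,h$ in $q$ such that
\begin{equation}\label{eq:quasi}
 (cz+c')^{-w}f(Mz)=f(z)+\frac c{cz+c'}\,g(z)+\Bigl(\frac c{cz+c'}\Bigr)^2h(z)
\end{equation}
for all $M\in\mathrm{SL}(2,\mathbb Z)$ with lower row $(c,c')$. For $c\ne0$ we
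apply this to $M^{-1}$ at the point $Mz$ and obtain
\begin{equation}\label{eq:general}
 f(z)=c^2(cz+c')^{2-w}\bigl(\tau^2f(Mz)+\tau g(Mz)+h(Mz)\bigr),
\end{equation}
where $\tau=-1/(c(cz+c'))$ satisfies $\Im\tau=\Im Mz$.

\end{document}
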